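\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tot}{{\rm Tot}}
\newcommand{\Cone}{{\rm Cone}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\CT}{{\rm CT}}
\newcommand{\tr}{\ensuremath{\triangleright}}
\newcommand{\C}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\B}[1]{\ensuremath{\mathbb{#1}}}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Classification of natural pairings in Hopf-cyclic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
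\maketitle

\begin{abstract}
  We show that in characteristic zero every natural pairing
  $HC^p_H(C,M)\otimes HC^q_H(A,M)\to HC^{p+q}(A)$ is a scalar multiple
  of the cup product, and that every natural pairing into a lower
  degree vanishes.  No assumption is made on how the pairing is
  constructed.  The scalar can be read off from a single example.
\end{abstract}

\section{Introduction}

There is a standard way of comparing two products in homological
algebra.  One checks that both commute with connecting morphisms and
that they agree in degree zero, and then one shifts dimension.  For
this the products have to be defined on an abelian category.  A map
which is given only on the cyclic cohomology groups of algebras and
coalgebras comes with no such extension.  It need not be defined for
arbitrary cyclic modules, and it need not be induced by a map of
cochains.

Let $H$ be a Hopf algebra, let $M$ be a stable anti-Yetter-Drinfeld
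(SAYD) module, and let $C$ be an $H$-module coalgebra acting on an
$H$-module algebra $A$.  It was conjectured in \cite{HKRS} that the
Connes-Moscovici characteristic map \cite{CM} is part of a pairing
\[ HC^p_H(C,M)\otimes HC^q_H(A,M)\to HC^{p+q}(A). \]
Such pairings were constructed by Khalkhali and Rangipour \cite{KR},
Nikonov and Sharygin \cite{NS}, Kaygun \cite{Kaygun:Products} and
Rangipour \cite{Rangipour}.  The first two extend earlier
constructions of Gorokhovsky \cite{Gorokhovsky} and Crainic
\cite{Crainic}.  The closest result to ours is Kaygun's theorem
\cite[Thm.~6.4]{Kaygun:Uniqueness} that the pairings on this list are
isomorphic as natural transformations of derived double functors.  Its
proof factors each of them through a pairing of arbitrary (co)cyclic
modules, and uses a lemma which assumes compatibility with connecting
morphisms.  It does not apply to a pairing for which no such
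factorization is known.

In this paper we remove both the list and these assumptions.  We
consider all bilinear maps
\[ HC^p_H(C,M)\otimes HC^q_H(A,M)\to HC^n(A),\qquad n\leq p+q, \]
which are natural in $(H,M,C,A)$.  We prove in Theorem~\ref{Main} that
they vanish for $n<p+q$, and that for $n=p+q$ they are exactly the
scalar multiples of Kaygun's cup product.  The scalar is the value of
the pairing on an explicit example built from a torus.  In this way we
find that the Khalkhali-Rangipour pairing is $\pm\binom{p+q}{p}$ times
the cup product.  So the known pairings are proportional, but they are
not all equal.  We do not classify the pairings with $n>p+q$.

Already for $H=k$ the theorem implies that the only natural linear
endomorphisms of $HC^n$, as a functor on ordinary unital algebras, are
the scalars.  Related classifications are due to Wahl \cite{Wahl}, for
operations on the Hochschild chain complex, and to Ramzi \cite{Ramzi},
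for coherent endomorphisms of Hochschild homology of stable
$\infty$-categories.  In both of these the operations are given on
chains or spectra.  Ours are given only on cohomology classes, so each
step of the proof has to be realized by actual morphisms of algebras,
coalgebras and Hopf algebras.

The paper is organized as follows.  Section~\ref{Prelim} collects what
we need about Hopf-cyclic cochains.  In Section~\ref{Measurings} we
extend a natural pairing to a larger category, in which there are no
units and $C$ maps one algebra to another.  In Section~\ref{Shifting}
we reduce to $p=0$, using exact sequences of coefficients which become
available after tensoring $H$ with Sweedler's Hopf algebra.  In
Section~\ref{Cubes} we reduce to $p=q=n=0$, using cubes of free
algebras and cones made of infinite matrices.  Section~\ref{Zero}
settles this last case.  The main theorem and the comparison of the
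known pairings are in Section~\ref{Pairings}.

Throughout, $k$ is a field of characteristic $0$ and
$\otimes=\otimes_k$.  Hopf algebras have bijective antipodes.  Other
(co)algebras and their morphisms are not assumed to be (co)unital
unless we say so.  Coefficients are always SAYD modules, the class on
which the pairings of \cite{KR,NS,Kaygun:Products,Rangipour} are all
defined.

\section{Hopf-Cyclic Cochains}\label{Prelim}

\begin{definition}
  A SAYD module over $H$ is a right module $M$ with a left coaction
  $\rho(m)=m^{(-1)}\otimes m^{(0)}$ such that
  \[ \rho(mh)=S(h^{(3)})m^{(-1)}h^{(1)}\otimes m^{(0)}h^{(2)}
     \quad\text{ and }\quad m^{(0)}m^{(-1)}=m. \]
  A morphism $(H,M)\to(H',M')$ is a Hopf algebra map together with a
  linear map $M\to M'$ which respects the actions and the coactions.
\end{definition}

For a left $H$-module $V$ put $F(V)=M\otimes_HV$.  By \cite{HKRS}
there are natural isomorphisms, which we call rotations,
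\[ r_{V,W}\colon F(V\otimes W)\to F(W\otimes V),\qquad
   m\otimes v\otimes w\mapsto m^{(0)}\otimes w\otimes m^{(-1)}v. \]
They satisfy $r_{V,k}=id$ and
$r_{U\otimes V,W}=r_{V,W\otimes U}\,r_{U,V\otimes W}$.  The inverse of
$r_{V,W}$ sends $m\otimes w\otimes v$ to
$m^{(0)}\otimes S^{-1}(m^{(-1)})v\otimes w$.

\begin{definition}
  The $n$-cochains of a module coalgebra $C$ are the elements of
  $F(C^{\otimes n+1})$, and $\tau=r_{C,C^{\otimes n}}$.  The
  $n$-cochains of a module algebra $A$ are the elements of
  $F(A^{\otimes n+1})^*$, and $\tau$ is the transpose of
  $r^{-1}_{A,A^{\otimes n}}$.  In both cases the cofaces
  $\partial_0,\ldots,\partial_n$ are induced by the
  (co)multiplication, $\partial_{n+1}=\tau\partial_0$, and
  $b=\sum_i(-1)^i\partial_i$.  The cyclic cochains, those with
  $\tau\psi=(-1)^n\psi$, form a complex whose cohomology is
  $HC^*_H(C,M)$, respectively $HC^*_H(A,M)$.  For algebras this
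  complex is dual to the complex
  $C^\lambda_n(A,M)=F(A^{\otimes n+1})/(1-(-1)^nr^{-1})$.  When
  $H=M=k$ we write $C^\lambda_*(A)$, $HC_*(A)$ and $HC^*(A)$.
\end{definition}

\begin{remark}\label{Duality}
  A module coalgebra is an algebra in the opposite of the monoidal
  category of $H$-modules.  Thus in both cases we apply a
  contravariant linear functor with rotations to the tensor powers of
  an algebra; this is the point of view of \cite{HKS}.  A calculation
  with ordinary cyclic cochains which uses only $H$-linear maps of
  tensor powers and cyclic rotations is therefore valid with
  coefficients in $M$, for algebras and for coalgebras.  We write such
  calculations once, for algebras, and suppress $M$.  For example,
  $\tau\psi(a_0,\ldots,a_n)=\psi(a_n,a_0,\ldots,a_{n-1})$.
\end{remark}

\begin{lemma}\label{Induction}
  Let $H\to H'$ be a Hopf algebra map.  Then $M'=M\otimes_HH'$ is a
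  SAYD module over $H'$ with
  \[ \rho(m\otimes h)=S(h^{(3)})m^{(-1)}h^{(1)}\otimes
     (m^{(0)}\otimes h^{(2)}). \]
  The morphism $(H,M)\to(H',M')$ given by $m\mapsto m\otimes1$
  identifies the cochains of any $H'$-module (co)algebra over $(H,M)$
  with its cochains over $(H',M')$.
\end{lemma}

\begin{proof}
  The coaction is well defined by the anti-Yetter-Drinfeld condition
  for $M$, and it satisfies that condition by construction.  Stability
  follows from
  $m^{(0)}\otimes h^{(2)}S(h^{(3)})m^{(-1)}h^{(1)}=m\otimes h$.
  Finally, $M'\otimes_{H'}V=M\otimes_HV$ compatibly with rotations.
\end{proof}

We write $\wt A=A\oplus k1$ for the unitalization of $A$.  Dually,
$\wt C=C\oplus k1$ has $\Delta1=1\otimes1$ and
$\wt\Delta c=\Delta c+c\otimes1+1\otimes c$, and its counit vanishes
on $C$.  The maps $A\to\wt A$ and $\wt C\to C$ induce maps of cochains
which we call restriction.  The maps $\wt A\to k$ and $k\to\wt C$
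carry cochains of $k$ to cochains of $\wt A$ and $\wt C$.

\begin{lemma}\label{Units}
  Let $Z$ be a module algebra or a module coalgebra.  Extension by
  zero $\psi\mapsto\wt\psi$ is a natural map of complexes of cyclic
  cochains, and it is a section of restriction.  A class in
  $HC^*_H(\wt Z,M)$ whose restriction vanishes comes from
  $HC^*_H(k,M)$.
\end{lemma}

\begin{proof}
  We use Remark~\ref{Duality}.  If an argument of $b\wt\psi$ is $1$,
  the two adjacent faces cancel and the others vanish.  This proves
  the first claim.  For the second, we show that the tensors with at
  least one entry in $A$ form a complex quasi-isomorphic to
  $C^\lambda_*(A)$.  Filter them by the number $r$ of such entries.
  On the associated graded complex only products with a unit survive.
  The units lying in one of the $r$ gaps contribute a tensor factor
  $k\xleftarrow{0}k\xleftarrow{1}k\xleftarrow{0}\cdots$, which is
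  homotopy equivalent to $k$ in degree $0$.  Coinvariants for
  $\B{Z}/r$ are exact, so only the tensors without units contribute.
\end{proof}

We write $T(V)=\bigoplus_{w\geq1}V^{\otimes w}$ for the free algebra
on $V$.  The next lemma is known; see \cite[Sect.~2.1]{NS}.

\begin{lemma}\label{Free}
  For every $H$-module $V$ the complex $C^\lambda_*(T(V),M)$ has
  homology only in degree $0$.
\end{lemma}

\begin{proof}
  A chain of degree $n$ and total length $w$ is a cyclic word of
  length $w$ which is cut at $n+1$ of its $w$ gaps, and the faces
  remove one cut.  So the part of length $w$ is
  $(F(V^{\otimes w})\otimes L_*)_{\B{Z}/w}$, where $L_*$ is the
  oriented chain complex of the simplex whose vertices are the gaps.
  The simplex is contractible and the coinvariants are exact.
\end{proof}

\section{Natural Pairings and Measurings}\label{Measurings}

\begin{definition}\label{Natural}
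  A \emph{datum} $(H,M,C,A)$ consists of a Hopf algebra, a SAYD
  module, a counital module coalgebra, a unital module algebra and an
  action $\tr\colon C\otimes A\to A$ with
  \[ c\tr(aa')=(c^{(1)}\tr a)(c^{(2)}\tr a'),\qquad
     (hc)\tr a=h(c\tr a),\qquad c\tr1=\varepsilon(c)1. \]
  A morphism $f\colon(H,M,C,A)\to(H',M',C',A')$ consists of a morphism
  $(H,M)\to(H',M')$, an equivariant counital coalgebra map $C\to C'$
  and an equivariant unital algebra map $A\to A'$, such that
  $f(c\tr a)=f(c)\tr f(a)$.  A \emph{natural pairing of type
    $(p,q;n)$} assigns to every datum a linear map
  \[ \theta\colon HC^p_H(C,M)\otimes HC^q_H(A,M)\to HC^n(A) \]
  such that $f^*\theta(f_*x,\varphi')=\theta(x,f^*\varphi')$ for every
  morphism $f$.
\end{definition}

Since $HC^n(A)=HC_n(A)^*$, we can replace $\theta$ by the trilinear
form $\Theta(x,\varphi,\xi)=\langle\theta(x,\varphi),\xi\rangle$.
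Naturality then reads
\begin{equation}\label{Nat}
  \Theta(f_*x,\varphi',f_*\xi)=\Theta(x,f^*\varphi',\xi).
\end{equation}

\begin{definition}
  A \emph{measuring} $(H,M,C,B,A)$ consists of $H$ and $M$ as before,
  a module coalgebra $C$, a plain algebra $B$, a module algebra $A$,
  and a map $\tr\colon C\otimes B\to A$ satisfying the first two
  identities of Definition~\ref{Natural}.  Morphisms are defined as
  before, with separate maps for $B$ and $A$.  No (co)units are
  involved.  We denote by $\C{N}(p,q;n)$ the space of families of
  trilinear forms
  \[ \Theta\colon HC^p_H(C,M)\times HC^q_H(A,M)\times HC_n(B)\to k \]
  which satisfy \eqref{Nat} for all morphisms of measurings.
\end{definition}

Every datum is a measuring with $B=A$.  We will show that every
natural pairing arises in this way from an element of $\C{N}(p,q;n)$.
The point is that the two roles of $A$ can be separated.

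\begin{lemma}\label{Flip}
  Let $\Theta$ be a natural pairing and $(H,M,C,R)$ a datum with
  action $\tr$.  Let $\sigma$ be an algebra automorphism of $R$ with
  $\sigma^2=id$, not necessarily $H$-linear.  Then
  $c\tr'a=c\tr\sigma(a)$ is also an action, and
  $\Theta_{\tr}(x,\varphi,\xi)=\Theta_{\tr'}(x,\varphi,\sigma_*\xi)$.
\end{lemma}

\begin{proof}
  Let $H'=H*k[\B{Z}/2]$ be the free product.  It acts on $R$, with the
  new group-like generator acting by $\sigma$.  Put $M'=M\otimes_HH'$
  and $C'=H'\otimes_HC$.  Both actions extend to the module coalgebra
  $C'$ by $(h\otimes c)\tr a=h(c\tr a)$.  By Lemma~\ref{Induction} and
  \eqref{Nat}, we can compute both sides in $(H',M',C',R)$.  The maps
  \[ h\mapsto\sigma h\sigma,\qquad m\mapsto m\sigma,\qquad
     c\mapsto\sigma c,\qquad a\mapsto\sigma a \]
  form a morphism from this datum with $\tr$ to this datum with
  $\tr'$.  As $\sigma$ is group-like, the morphism is the identity on
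  $M'\otimes_{H'}C'^{\otimes j}$ and on
  $M'\otimes_{H'}R^{\otimes j}$.  It sends $\xi$ to $\sigma_*\xi$.
\end{proof}

\begin{proposition}\label{Extend}
  Every natural pairing of type $(p,q;n)$ is the restriction of an
  element of $\C{N}(p,q;n)$.
\end{proposition}

\begin{proof}
  Given a measuring, let $R=A\times B$ with $H$ acting trivially on
  $B$, and put $c\tr_2(a,\beta)=(c\tr\beta,0)$.  Let $\wt C$ act on
  $R$ through $\wt C\to C$ and on $1\in\wt R$ through its counit.
  Then $(H,M,\wt C,\wt R)$ is a datum which depends functorially on
  the measuring.  Let $\varphi_R$ be the extension by zero to $\wt R$
  of the pullback of $\varphi$ to $R$.  Let $\xi_B$ be the image of
  $\xi$ under $B\to\wt R$.  Then
  \[ \Theta^m(x,\varphi,\xi)=\Theta(\wt x,\varphi_R,\xi_B) \]
  defines an element of $\C{N}(p,q;n)$.

  Now start from a datum, so that $B=A$ as algebras.  The counital
  coalgebra $C$ acts on $\wt R$ by $\tr_2$, and also by
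  $c\tr_1(a,\beta)=(c\tr a,0)$.  Let $\xi_A$ be the image of $\xi$
  under the inclusion of the first factor.  We claim that
  \[ \Theta(x,\varphi,\xi)=\Theta_{\tr_1}(x,\varphi_R,\xi_A)
     =\Theta_{\tr_2}(x,\varphi_R,\xi_B)=\Theta^m(x,\varphi,\xi). \]

  For the first equality use the morphism $\kappa\colon\wt R\to A$,
  $(a,\beta)+\lambda1\mapsto a+\lambda1_A$, which sends $\xi_A$ to
  $\xi$.  By Lemma~\ref{Units} the class $\kappa^*\varphi-\varphi_R$
  is pulled back along $\wt R\to k$.  The latter map is a morphism of
  data and kills $\xi_A$, so this class contributes $0$.

  The second equality is Lemma~\ref{Flip} for the flip of $A\times B$.

  For the third use the counital map $i\colon C\to\wt C$,
  $i(c)=c+\varepsilon(c)1$.  By Lemma~\ref{Units} the class
  $i_*x-\wt x$ comes from $k\subseteq\wt C$.  The subalgebra
  $\wt B\subseteq\wt R$ is stable under $H$ and under the action of
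  $k\subseteq\wt C$.  It carries $\xi_B$, and $\varphi_R$ vanishes on
  it.  So this class also contributes $0$.
\end{proof}

\section{Shifting Degrees}\label{Shifting}

Call an exact sequence $0\to M\to M'\to M''\to0$ of SAYD modules
\emph{split} if it splits as a sequence of $H$-modules.  It then
induces short exact sequences of complexes of cyclic cochains, and
connecting maps
\[ \delta\colon HC^{p-1}_H(C,M'')\to HC^p_H(C,M),\qquad
   \delta\colon HC^q_H(A,M)\to HC^{q+1}_H(A,M''). \]
The following argument is modelled on Yoneda's description of $\Ext$
by long exact sequences \cite{Yoneda}; compare also
\cite[Lem.~3.9]{Kaygun:Uniqueness}.

\begin{lemma}\label{Balanced}
  Let $\Theta\in\C{N}(p,q;n)$ and $y\in HC^{p-1}_H(C,M'')$.  Consider
  two split sequences $0\to M_i\to M_i'\to M''\to0$ and classes
  $\varphi_i\in HC^q_H(A,M_i)$ with
  $\delta_1\varphi_1=\delta_2\varphi_2$.  Then
  $\Theta(\delta_1y,\varphi_1,\xi)=\Theta(\delta_2y,\varphi_2,\xi)$.
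\end{lemma}

\begin{proof}
  The fibre product $M'=M_1'\times_{M''}M_2'$ is a split extension of
  $M''$ by $M_1\oplus M_2$ which maps to both sequences.  Put
  $\varphi=pr_1^*\varphi_1-pr_2^*\varphi_2$.  By \eqref{Nat} the
  difference of the two values is $\Theta(\delta y,\varphi,\xi)$.
  Since $\delta\varphi=0$, the class $\varphi$ extends to $M'$, where
  $\delta y$ becomes $0$.
\end{proof}

To apply the lemma we need all classes of positive degree to lie in
the images of connecting maps.  We achieve this by enlarging $H$.

\begin{definition}
  Let $K$ be Sweedler's Hopf algebra.  It is generated by a group-like
  element $g$ and an element $d$ with
  \[ g^2=1,\qquad d^2=0,\qquad gd=-dg,\qquad
     \Delta d=d\otimes1+g\otimes d. \]
  Thus $S(d)=-gd$ and $S^{-1}(d)=gd$.  Let $P$ have basis $v,v'$ with
  \[ vg=v,\qquad vd=v',\qquad \rho(v)=g\otimes v,\qquad
     \rho(v')=1\otimes v'. \]
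  We define two extensions, which are direct sums as $K$-modules.
  \begin{enumerate}[(i)]
  \item $N^\sharp=P\oplus ke$, with $eg=e$, $ed=0$ and
    $\rho(e)=g\otimes e+d\otimes v'$.
  \item $N^\flat=P\oplus ke'$, with $e'g=-e'$, $e'd=0$ and
    $\rho(e')=1\otimes e'$, and with the coaction on $v$ changed to
    $\rho(v)=g\otimes v+d\otimes e'$.
  \end{enumerate}
\end{definition}

These three are SAYD modules.  It suffices to check the
anti-Yetter-Drinfeld condition for $g$ and $d$.  For $d$ it reads
\[ \rho(md)=m^{(-1)}d\otimes m^{(0)}+m^{(-1)}g\otimes m^{(0)}d
   -gd\,m^{(-1)}g\otimes m^{(0)}g, \]
and it is immediate on the basis vectors, as are the condition for $g$
and stability.  Tensoring with $M$ we get split sequences over
$H'=H\otimes K$:
\begin{gather}
  0\to M\otimes P\to M\otimes N^\sharp\to M\otimes ke\to0,\label{Sharp}\\
  0\to M\otimes ke'\to M\otimes N^\flat\to M\otimes P\to0.\label{Flat}
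\end{gather}
Put $H_0=H\otimes k[g]$ and $M_0=M\otimes kv$.  Then $M\otimes P$ is
induced from $(H_0,M_0)$.  If we let $g$ act trivially on the
(co)algebras of a measuring, the morphism $(H_0,M_0)\to(H,M)$ is an
isomorphism on cochains.  So we may regard every measuring over
$(H,M)$ as one over $(H_0,M_0)$ without changing the values of
$\Theta$.

For a module algebra $A$ let $\Omega A$ be the algebra of universal
differential forms, with $\Omega^0=A$ and
$\Omega^j=\wt A\otimes A^{\otimes j}$ for $j\geq1$.  For a module
coalgebra $C$ let $\Omega C$ be the graded coalgebra given by the same
construction in the opposite category; its differential has degree
$-1$.  With $d$ acting as the differential and $g$ as the parity,
these are an $H'$-module algebra and an $H'$-module coalgebra.  In
both cases $\Omega$ has an $H$-linear contracting homotopy, and the
inclusion of $\Omega^0$ and the projection onto $\Omega^0$ are
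$H_0$-linear (co)algebra maps.  Using Lemma~\ref{Induction}, we define
\[ \psi^\flat\in HC^*_{H'}(\Omega A,M\otimes P)\quad\text{ and }\quad
   x^\sharp\in HC^*_{H'}(\Omega C,M\otimes P) \]
to be the pullback of $\psi\in HC^*_H(A,M)$ along $\Omega A\to A$ and
the image of $x\in HC^*_H(C,M)$ under $C\to\Omega C$.

\begin{proposition}\label{Efface}
  If $\psi$ has positive degree, then $\psi^\flat$ is in the image of
  the connecting map of \eqref{Flat}.  If $x$ has positive degree,
  then $x^\sharp$ is in the image of the connecting map of
  \eqref{Sharp}.
\end{proposition}

\begin{proof}
  We must show that $\psi^\flat$ vanishes with coefficients in
  $M\otimes N^\flat$, and that $x^\sharp$ vanishes with coefficients
  in $M\otimes N^\sharp$.  In either case let $X^n_j$ be the space of
  $n$-cochains of $\Omega$ over $(H,M)$ of total form degree $j$, and
  let $\tau$ be the rotation, with no Koszul signs.  The action of $K$
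  on $\Omega^{\otimes n+1}$ gives $d\colon X^n_j\to X^n_{j-1}$.  Let
  $d_0$ and $g_0$ be the operators $d$ and $g$ applied to the first
  tensor factor only.  Put
  \[ E^n=\{(u,w)\in X^n_0\oplus X^n_1 : dw=0\},\qquad
     \tau(u,w)=(\tau u-\tau d_0w,\ \tau w). \]
  Let $\partial_0,\ldots,\partial_n$ act componentwise, and put
  $\partial_{n+1}=\tau\partial_0$.  We first identify $E^\bullet$ with
  a direct summand of the cochains in question, in such a way that our
  classes become $(\psi,0)$ and $(x,0)$.

  For algebras, let $u$ be a functional on the tensors
  $v\otimes(\text{form degree }0)$, and $w$ a functional on the
  tensors $e'\otimes(\text{form degree }1)$.  The relation $e'd=0$
  says that $dw=0$.  Since $S^{-1}(d)a=-da$ for $a\in A$, the rotation
  sends $v\otimes a_0\otimes\cdots\otimes a_n$ to
  \[ v\otimes a_n\otimes a_0\otimes\cdots\otimes a_{n-1}
     -e'\otimes da_n\otimes a_0\otimes\cdots\otimes a_{n-1}. \]
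  On the $e'$-component it is the plain rotation.  The transpose is
  the operator $\tau$ of $E^n$.

  For coalgebras the summand is
  $v\otimes X^n_0\oplus e\otimes(X^n_2/dX^n_3)$, and
  \[ \tau(e\otimes y)=e\otimes\tau g_0y+v\otimes d\tau d_0y. \]
  As $\Omega$ is contractible, the complex $(X^n_*,d)$ is exact.  So
  $v\otimes u+e\otimes y\mapsto(u,dy)$ is an isomorphism onto $E^n$.
  It commutes with $\partial_0,\ldots,\partial_n$.  To compare the
  rotations, write $y=c\otimes c'$ with $c\in\Omega$,
  $c'\in\Omega^{\otimes n}$ and $|c|+|c'|=2$.  Then
  \[ d\tau g_0y=(-1)^{|c|}dc'\otimes c+c'\otimes dc=\tau dy,\qquad
     d\tau d_0y=dc'\otimes dc=-\tau d_0dy, \]
  where we used that $dc'\otimes dc=0$ unless $|c|=|c'|=1$.

  It remains to show that $(\psi,0)$ is the coboundary of a cyclic
  cochain of $E^\bullet$ whenever $\psi$ is a cyclic cocycle of degree
  $n+1\geq1$.  By Remark~\ref{Duality} one calculation covers both
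  cases.  By Connes' correspondence \cite[III.1.$\alpha$,
  Prop.~4]{Connes:Book}, see also \cite[Sect.~3]{KR}, there is a
  closed graded trace $\int$ on $\Omega$ with
  $\int a_0\,da_1\cdots da_{n+1}=\psi(a_0,\ldots,a_{n+1})$.  For
  $\omega\in\Omega^1$ in any position put
  \[ w(a_0,\ldots,\omega,\ldots,a_n)=\int da_0\cdots\omega\cdots da_n. \]
  All $n+1$ factors have degree one, so $\tau w=(-1)^nw$.  Since
  $\int$ is closed, $d_0w=0$, and hence $dw=0$.  Therefore $(0,w)$ is
  a cyclic cochain in $E^n$.  By the Leibniz rule the sum
  $bw(\omega,a_1,\ldots,a_{n+1})$ telescopes to
  \[ (-1)^n\int\omega\,da_1\cdots da_n\,a_{n+1}
     +(-1)^{n+1}\int a_{n+1}\,\omega\,da_1\cdots da_n=0. \]
  As $bw$ is cyclic, this gives $bw=0$.  Finally,
  \[ \tau d_0\partial_0w(a_0,\ldots,a_{n+1})
     =\int da_{n+1}\,a_0\,da_1\cdots da_n
     =(-1)^n\psi(a_0,\ldots,a_{n+1}). \]
  Hence $b(0,w)=((-1)^n\tau d_0\partial_0w,\,bw)=(\psi,0)$.
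\end{proof}

\begin{proposition}\label{Shift}
  For $p\geq1$ there is an injective linear map
  $\C{N}(p,q;n)\to\C{N}(p-1,q+1;n)$.
\end{proposition}

\begin{proof}
  Let $\Theta\in\C{N}(p,q;n)$.  A measuring over $(H,M)$ maps
  functorially, through $(H_0,M_0)$, to the measuring
  \[ (H',\ M\otimes P,\ H'\otimes_{H_0}C,\ B,\ \Omega A),\qquad
     (h\otimes c)\tr\beta=h(c\tr\beta). \]
  Let $y^\flat$ be the image of $y\in HC^*_H(C,M)$, and note that
  $\psi^\flat$ pulls back to $\psi$.  For $y$ of degree $p-1$ and
  $\psi$ of degree $q+1$, use Proposition~\ref{Efface} to choose a
  class $w$ with $\delta w=\psi^\flat$ in \eqref{Flat}, and put
  \[ \Theta'(y,\psi,\xi)=\Theta(\delta y^\flat,w,\xi). \]
  By Lemma~\ref{Balanced} this does not depend on $w$.  It is
  therefore trilinear and natural, and it depends linearly on
  $\Theta$.

  Let $0\to M\to M'\to M''\to0$ be any split sequence.  Its tensor
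  product with $P$ is split over $H'$, and the operations $\flat$
  commute with connecting maps.  Compare this tensor product with the
  sequence \eqref{Flat} for $M''$.  By \eqref{Nat} and
  Lemma~\ref{Balanced} we get
  \begin{equation}\label{Adjoint}
    \Theta(\delta y,\varphi,\xi)
    =\Theta(\delta y^\flat,\varphi^\flat,\xi)
    =\Theta'(y,\delta\varphi,\xi).
  \end{equation}

  Now assume $\Theta'=0$, and take any measuring and classes
  $x,\varphi,\xi$.  Let $A^\sharp=\Hom_{H_0}(H',A)$ with the
  convolution product and the action $(hf)(h')=f(h'h)$.  Then
  $(H',M\otimes P,\Omega C,B,A^\sharp)$ is a measuring with
  \[ (\omega\tr\beta)(h)=pr(h\omega)\tr\beta, \]
  where $pr\colon\Omega C\to C$ is the projection.  Evaluation at $1$
  is an $H_0$-linear algebra map $A^\sharp\to A$, and we have
  morphisms
  \[ (H_0,M_0,C,B,A)\leftarrow(H_0,M_0,C,B,A^\sharp)\to
     (H',M\otimes P,\Omega C,B,A^\sharp). \]
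  By Lemma~\ref{Induction} the pullback of $\varphi$ to the middle
  term comes from a class $\varphi^\sharp$ on the right.  Thus
  $\Theta(x,\varphi,\xi)=\Theta(x^\sharp,\varphi^\sharp,\xi)$.  By
  Proposition~\ref{Efface} we have $x^\sharp=\delta y$ for some $y$,
  so this value is $0$ by \eqref{Adjoint}.
\end{proof}

\section{Cones and Cubes}\label{Cubes}

Let $\Gamma$ be the algebra of $\B{N}\times\B{N}$ matrices over $k$
with finitely many non-zero entries in each row and each column.  Let
$M_\infty\subseteq\Gamma$ be the ideal of finite matrices, and put
$\Sigma=\Gamma/M_\infty$.  These are the cone and the suspension
familiar from algebraic $K$-theory \cite{Wagoner}.  We let $H$ act on
them trivially.

\begin{definition}
  For a morphism $f\colon A_1\to A_0$ of module algebras put
  \[ \Cone(f)=(\Gamma\otimes A_0)\times_{\Sigma\otimes A_0}
     (\Sigma\otimes A_1). \]
  Let $j\colon A_0\to\Cone(f)$ be the algebra map
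  $a\mapsto(e_{00}\otimes a,0)$.
\end{definition}

\begin{lemma}\label{ConeLemma}
  There is a chain map $\gamma$ from $C^\lambda_*(\Cone(f),M)$ to the
  mapping cone of $C^\lambda_*(A_1,M)\to C^\lambda_*(A_0,M)$, natural
  in $(H,M,f)$, such that $\gamma j$ is the canonical inclusion.  If
  $H=M=k$ and $f$ is a unital map of unital algebras, then $\gamma$ is
  a quasi-isomorphism.
\end{lemma}

\begin{proof}
  Fix a linear functional ${\rm Tr}$ on $\Gamma$ which extends the
  trace of $M_\infty$.  Define
  $t\colon C^\lambda_n(\Gamma\otimes A,M)\to C^\lambda_n(A,M)$ by
  \[ t(m\otimes u_0a_0\otimes\cdots\otimes u_na_n)=
     \frac{1}{n+1}\sum_{i=0}^n{\rm Tr}(u_i\cdots u_nu_0\cdots u_{i-1})\,
     m\otimes a_0\otimes\cdots\otimes a_n. \]
  If some $u_i$ lies in $M_\infty$, all the traces in this sum are
  equal, and $t$ commutes with $b$.  So $bt-tb$ factors through a map
  $s\colon C^\lambda_n(\Sigma\otimes A,M)\to C^\lambda_{n-1}(A,M)$,
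  and $bs+sb=0$.  Give the mapping cone the differential
  $(z_0,z_1)\mapsto(bz_0+fz_1,-bz_1)$.  Then
  $\gamma=(t\circ pr_1,-s\circ pr_2)$ is a natural chain map, and
  $\gamma j$ is the inclusion.

  In the unital case consider the extension
  \[ 0\to M_\infty\otimes A_0\to\Cone(f)\to\Sigma\otimes A_1\to0. \]
  Wodzicki's excision theorem \cite{Wodzicki} says that if an ideal
  $I\subseteq R$ has local units, then $C^\lambda_*(I)$ is
  quasi-isomorphic to the kernel of
  $C^\lambda_*(R)\to C^\lambda_*(R/I)$.  Together with Morita
  invariance \cite{Loday}, this shows that $\gamma$ maps the kernel of
  $pr_2$ quasi-isomorphically to $C^\lambda_*(A_0)$.  So $\gamma$ is a
  quasi-isomorphism if and only if $s$ is one for $A_1$.  This
  condition does not involve $f$, so we may take $f=id_{A_1}$.  Then
  the mapping cone is acyclic.  So is
  $C^\lambda_*(\Cone(f))=C^\lambda_*(\Gamma\otimes A_1)$, by the
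  Eilenberg swindle: the endomorphism $\phi(u)=u^{\oplus\infty}$ of
  $\Gamma$ is conjugate to $id\oplus\phi$, whence $id+\phi_*=\phi_*$
  on cyclic homology.
\end{proof}

An $n$-cube of measurings over $(H,M,C)$ is a commutative diagram of
measurings $(\C{B}_I,\C{A}_I)$, indexed by
$I\subseteq\{1,\ldots,n\}$, with maps from $I$ to $I\setminus\{i\}$.
We write $\Tot(\C{B})$ and $\Tot(\C{A})$ for the total complexes of
$C^\lambda_*(\C{B}_I)$ and $C^\lambda_*(\C{A}_I,M)$, in which the
vertex $I$ is shifted by $|I|$.  We denote the inclusion of the vertex
$\emptyset$ by $\iota$.

\begin{lemma}\label{CubeForm}
  Every $\Theta\in\C{N}(p,q;n)$ determines trilinear forms
  \[ \widehat\Theta\colon HC^p_H(C,M)\times H^q(\Tot(\C{A})^*)\times
     H_n(\Tot(\C{B}))\to k \]
  on $n$-cubes, which depend linearly on $\Theta$, satisfy \eqref{Nat}
  for morphisms of cubes, and satisfy
  $\widehat\Theta(x,\varphi,\iota_*\xi)=\Theta(x,\iota^*\varphi,\xi)$.
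\end{lemma}

\begin{proof}
  Adjoin (co)units to get a cube
  $(\wt C,\wt{\C{B}},\wt{\C{A}})$ with $c\tr1=\varepsilon(c)1$.  The
  cone of a morphism of measurings is again a measuring, with
  $c\tr(u\otimes\beta)=u\otimes(c\tr\beta)$.  Taking cones in the $n$
  directions successively gives one measuring $(\wt C,B',A')$ and
  natural chain maps
  \[ \gamma_B\colon C^\lambda_*(B')\to\Tot(\wt{\C{B}}),\qquad
     \gamma_A\colon C^\lambda_*(A',M)\to\Tot(\wt{\C{A}}). \]
  Cones of unital maps are unital, and so are the maps induced between
  them.  Hence $\gamma_B$ is a quasi-isomorphism by
  Lemma~\ref{ConeLemma}.  Put
  \[ \widehat\Theta(x,\varphi,\xi)
     =\Theta(\wt x,\gamma_A^*\wt\varphi,(\gamma_B)_*^{-1}\xi). \]
  This is natural.  The last identity follows from \eqref{Nat} for the
  morphisms
  \[ (C,\C{B}_\emptyset,\C{A}_\emptyset)\leftarrow
     (\wt C,\C{B}_\emptyset,\C{A}_\emptyset)\to(\wt C,B',A'), \]
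  the second of which is obtained by iterating $j$.
\end{proof}

We now use the cubes of free presentations which occur in higher Hopf
formulas \cite{BE,DIL}.  The product map $T(B)\to B$ is a natural
algebra map.  Define an $n$-cube of algebras $\C{B}^n$ inductively, by
$\C{B}^0=B$ and $\C{B}^n=(T\C{B}^{n-1}\to\C{B}^{n-1})$.  Its vertex
$\emptyset$ is $B$, and all its other vertices are free.

\begin{lemma}\label{Hopf}
  Every class in $H_n(\Tot(\C{B}^n))$ is represented by an element
  $\beta$ of the vertex $\{1,\ldots,n\}$ which is killed by all $n$
  maps leaving this vertex.
\end{lemma}

\begin{proof}
  Let $G$ be any functor from vector spaces to vector spaces.  We
  claim that the total complex of the cube $G(\C{B}^n)$ has homology
  only in degree $n$.  By induction the corresponding statement holds
  for $G(\C{B}^{n-1})$ and for $(GT)(\C{B}^{n-1})$.  The inclusion
  $V\subseteq T(V)$ splits the map between these two cubes.  So this
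  map is onto on homology, and the claim follows.

  Apply the claim to the functors $G=C^\lambda_i$.  It shows that
  $\Tot(\C{B}^n)$ is quasi-isomorphic to the intersection of the
  kernels of the $n$ maps leaving
  $C^\lambda_*(\C{B}^n_{\{1,\ldots,n\}})$, shifted by $n$.  Its lowest
  term consists of the elements $\beta$ of the statement.
\end{proof}

For a free algebra $T(V)$ there is a universal measuring into
$T(C\otimes V)$, given by
\[ c\tr(v_1\cdots v_w)=(c^{(1)}\otimes v_1)\cdots(c^{(w)}\otimes v_w). \]
Any measuring $C\otimes T(V)\to A$ factors through it by a unique
$H$-linear algebra map $T(C\otimes V)\to A$.  When $V=kt$ is one
dimensional we write $(T(kt),T(C))$ for this measuring.

\begin{proposition}\label{Desuspend}
  We have $\C{N}(0,q;n)=0$ for $n<q$, and there is an injective linear
  map $\C{N}(0,n;n)\to\C{N}(0,0;0)$.
\end{proposition}

\begin{proof}
  Let $\Theta\in\C{N}(0,q;n)$ with $n\leq q$.  If $q=n$, define
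  $\Theta^0\in\C{N}(0,0;0)$ by applying $\widehat\Theta$ to the cubes
  which have a given measuring at the vertex $\{1,\ldots,n\}$ and
  zero algebras elsewhere.

  Take any measuring and classes $x,\varphi,\xi$.  Complete
  $\C{B}=\C{B}^n$ to a cube of measurings, with $\C{A}_\emptyset=A$
  and with the universal measurings at the other vertices.  By
  Lemma~\ref{Free} the quotient $\Tot(\C{A})/C^\lambda_*(A,M)$ has no
  homology above degree $n$.  Since $n\leq q$, it follows that
  $\varphi=\iota^*\widehat\varphi$ for some $\widehat\varphi$.

  Represent $\iota_*\xi$ by an element $\beta$ as in Lemma~\ref{Hopf}.
  Then $t\mapsto\beta$ defines a morphism $f$ into our cube from the
  cube which has $(T(kt),T(C))$ at the vertex $\{1,\ldots,n\}$ and
  zero algebras elsewhere.  By Lemma~\ref{CubeForm},
  \[ \Theta(x,\varphi,\xi)=\widehat\Theta(x,\widehat\varphi,\iota_*\xi)
     =\widehat\Theta(x,f^*\widehat\varphi,[t]),\qquad
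     f^*\widehat\varphi\in HC^{q-n}_H(T(C),M). \]
  If $n<q$, this group vanishes by Lemma~\ref{Free}.  If $n=q$, the
  right hand side is a value of $\Theta^0$, so $\Theta^0=0$ implies
  $\Theta=0$.
\end{proof}

\section{Pairings in Degree Zero}\label{Zero}

We need one more way of enlarging a Hopf algebra.

\begin{lemma}\label{Coinvariant}
  Let $w_1,\ldots,w_r$ be a basis of a finite dimensional subcomodule
  of $M$.  The free product $H'=H*k\langle X_1,\ldots,X_r\rangle$ has
  a Hopf algebra structure extending that of $H$ for which
  $m'=\sum_iw_i\otimes X_i\in M\otimes_HH'$ satisfies
  $\rho(m')=1\otimes m'$.
\end{lemma}

\begin{proof}
  We sum over repeated indices.  Write $\rho(w_i)=u_{il}\otimes w_l$
  and put $h_{ij}=S^{-1}(u_{ji})$.  Then
  \[ \Delta h_{ij}=h_{il}\otimes h_{lj},\qquad
     u_{il}h_{ij}=\delta_{lj},\qquad w_lh_{lj}=w_j. \]
  The last identity is
  $m^{(0)}S^{-1}(m^{(-1)})=m^{(0)}m^{(-1)}S^{-1}(m^{(-2)})=m$, which
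  follows from stability.  Define $\varepsilon(X_i)=0$ and
  \[ \Delta X_i=X_i\otimes1+h_{ij}\otimes X_j,\qquad
     S(X_i)=-u_{ji}X_j. \]
  The Hopf algebra axioms hold on generators, and $S$ has an inverse
  given by $S^{-1}(X_i)=-X_jS^{-1}(h_{ij})$.  The iterated coproduct
  of $X_i$ is
  \[ X_i\otimes1\otimes1+h_{ij}\otimes X_j\otimes1
     +h_{is}\otimes h_{sj}\otimes X_j. \]
  So the formula of Lemma~\ref{Induction} gives
  \begin{align*}
    \rho(m')={}&u_{il}X_i\otimes(w_l\otimes1)
      +u_{il}h_{ij}\otimes(w_l\otimes X_j)
      +S(X_j)u_{il}h_{is}\otimes(w_lh_{sj}\otimes1)\\
    ={}&u_{il}X_i\otimes(w_l\otimes1)+1\otimes m'
      +S(X_j)\otimes(w_j\otimes1).
  \end{align*}
  The first and the last terms cancel.
\end{proof}

\begin{proposition}\label{DegreeZero}
  The space $\C{N}(0,0;0)$ has dimension at most $1$.
\end{proposition}

\begin{proof}
  Let $\Theta\in\C{N}(0,0;0)$.  Every class in $HC_0(B)$ is the image
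  of $[t]$ under a map $T(kt)\to B$.  So $\Theta$ is determined by its
  values $\Theta(x,\varphi,[t])$ on the measurings $(T(kt),T(C))$.
  Write $\varphi=\sum_{w\geq1}\varphi_w$ according to word length, and
  let $\alpha$ be the automorphism which multiplies words of length
  $w$ by $2^w$ in both algebras.  Then
  \[ \varphi-\varphi_1=\alpha^*\varphi'-2\varphi',\qquad
     \varphi'=\sum_{w\geq2}(2^w-2)^{-1}\varphi_w. \]
  Since $\alpha_*[t]=2[t]$, naturality shows that only $\varphi_1$
  contributes.  This is an arbitrary functional $\lambda$ on
  $M\otimes_HC$.  Thus $\Theta$ is determined by a bilinear form
  \[ \omega\colon HC^0_H(C,M)\times(M\otimes_HC)^*\to k, \]
  and $\omega(f_*x,\lambda)=\omega(x,f^*\lambda)$ for all morphisms of
  triples $(H,M,C)$.  Let $c_0=\omega(1,id)$ for the triple $(k,k,k)$
  in which the coalgebra has zero comultiplication.  We will show that
  $\omega(x,\lambda)=c_0\lambda(x)$.

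  First we remove the comultiplication of $C$.  Let $k[y]$ be the Hopf
  algebra on a primitive element, and let $D=k\oplus ky$.  The triple
  \[ \C{T}=(H\otimes k[y],\ M\otimes k[y],\ C\otimes k[y]), \]
  whose coefficients are induced from $M$, has $0$-cochains
  $(M\otimes_HC)\otimes k[y]$.  Let $\lambda'$ be $\lambda$ applied to
  the coefficient of $y$.  Let $V$ be the $H$-module $C$ with zero
  comultiplication.  There are morphisms
  \[ (H,M,C)\xrightarrow{f_1}\C{T}\xleftarrow{f_2}(H,M,C\otimes D)
     \xrightarrow{f_3}(H,M,V). \]
  Here $f_1(m)=m\otimes y$ and $f_1(c)=c\otimes1$.  Next,
  $f_2(m)=m\otimes1$ and $f_2$ is the inclusion on $C\otimes D$.
  Finally, $f_3(c\otimes1)=0$ and $f_3(c\otimes y)=c$.  As $D$ is
  cocommutative, $x\otimes y$ is a cocycle of $C\otimes D$, and
  \[ f_{1*}x=f_{2*}(x\otimes y),\qquad f_{3*}(x\otimes y)=x,\qquad
     f_1^*\lambda'=\lambda,\qquad f_2^*\lambda'=f_3^*\lambda. \]
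  So $\omega(x,\lambda)$ has the same value for $C$ as for $V$.

  Now write $x=\sum_iw_i\otimes v_i\in M\otimes_HV$ with the $w_i$ as
  in Lemma~\ref{Coinvariant}, and put $M'=M\otimes_HH'$.  Let
  $V'=V\oplus kv'$, with zero comultiplication.  We make it an
  $H'$-module by $hv'=\varepsilon(h)v'$ for $h\in H$, $X_iv'=v_i$ and
  $X_iV=0$.  Extend $\lambda$ by zero to
  $M'\otimes_{H'}V'=M\otimes_HV'$.  The image of $x$ in this space is
  $m'\otimes v'$.  Since $m'$ is coinvariant, $1\mapsto m'$ and
  $1\mapsto v'$ define a morphism $(k,k,k)\to(H',M',V')$.  It sends
  $1$ to the image of $x$, and pulls $\lambda$ back to
  $\lambda(x)\,id$.  Hence $\omega(x,\lambda)=c_0\lambda(x)$.
\end{proof}

\section{Pairings in Hopf-Cyclic Cohomology}\label{Pairings}

We identify the various models of cyclic cohomology with the
cohomology of cyclic cochains in the usual way, compatibly with the
maps to Hochschild cohomology.

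\begin{definition}\label{Test}
  Let $n=p+q$.  On $A=k[z_1^{\pm1},\ldots,z_n^{\pm1}]$ consider the
  derivations $D_i=z_i\,\partial/\partial z_i$ and the constant term
  $\CT$.  Let $H=C=k[D_1,\ldots,D_p]$ with the $D_i$ primitive, and
  let $M=k$ be the trivial module.  We have cyclic cocycles
  \begin{align*}
    x_p&=\frac{1}{p!}\sum_{\pi\in S_p}\sgn(\pi)\,
      1\otimes D_{\pi(1)}\otimes\cdots\otimes D_{\pi(p)},\\
    \varphi_q(a_0,\ldots,a_q)&=\frac{1}{q!}\,
      \CT\big(a_0\det(D_{p+i}a_j)_{1\leq i,j\leq q}\big),
  \end{align*}
  and a Hochschild cycle
  \[ \eta=\sum_{\pi\in S_n}\sgn(\pi)\,(z_1\cdots z_n)^{-1}\otimes
     z_{\pi(1)}\otimes\cdots\otimes z_{\pi(n)}. \]
  For a natural pairing $\theta$ of type $(p,q;p+q)$ we put
  $c(\theta)=\langle\theta(x_p,\varphi_q),\eta\rangle\in k$.
\end{definition}

\begin{remark}\label{Cup}
  Let $\smile$ be the cup product of
  \cite[Thm.~2.8]{Kaygun:Products}.  It is a Yoneda product of
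  $\Ext$-groups of (co)cyclic modules, followed by the pullback along
  a natural morphism of cyclic modules.  So it is a natural pairing.
  On Hochschild cohomology it is given, up to a sign, by the
  Alexander-Whitney map \cite[Sect.~4]{Kaygun:Uniqueness}.  Thus the
  Hochschild class of $x_p\smile\varphi_q$ is represented by
  \[ \pm\frac{1}{p!\,q!}\,\CT\big(a_0\det(D_ia_j)_{1\leq i,j\leq p}\,
     \det(D_ia_j)_{p<i,j\leq n}\big). \]
  On $\eta$ only the permutations in $S_p\times S_q$ contribute, and
  they contribute equally.  Hence $c(\smile)=\pm1$.  We fix the sign
  of $\smile$ in each bidegree so that $c(\smile)=1$.
\end{remark}

\begin{theorem}\label{Main}
  Let $k$ be a field of characteristic $0$, let $p,q,n\geq0$, and let
  \[ \theta\colon HC^p_H(C,M)\otimes HC^q_H(A,M)\to HC^n(A) \]
  be any natural pairing.  If $n<p+q$, then $\theta=0$.  If $n=p+q$,
  then
  \[ \theta(x,\varphi)=c(\theta)\;x\smile\varphi \]
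  for every datum $(H,M,C,A)$ and all classes $x$ and $\varphi$.
\end{theorem}

\begin{proof}
  By Proposition~\ref{Extend} the space of natural pairings of type
  $(p,q;n)$ is a quotient of $\C{N}(p,q;n)$.  By
  Proposition~\ref{Shift} the latter embeds in $\C{N}(0,p+q;n)$.  By
  Proposition~\ref{Desuspend} this is zero for $n<p+q$, and embeds in
  $\C{N}(0,0;0)$ for $n=p+q$.  So for $n=p+q$ the space of natural
  pairings has dimension at most one, by
  Proposition~\ref{DegreeZero}.  It contains $\smile$, and $c$ is a
  linear functional on it with $c(\smile)=1$.
\end{proof}

The constructions of \cite{KR,NS,Rangipour} are functorial in the
datum, so the theorem applies to each of them.  It applies to the
pairings of Gorokhovsky and Crainic through their extensions in
\cite{KR} and \cite{NS}.

\begin{corollary}\label{Compare}
  \leavevmode
  \begin{enumerate}[(i)]
  \item The pairing $\smile$ is the only natural pairing of type
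    $(p,0;p)$ which extends the Connes-Moscovici characteristic map.
  \item Rangipour's pairing is $\pm\smile$.
  \item The Khalkhali-Rangipour pairing is
    $\pm\binom{p+q}{p}\smile$.
  \end{enumerate}
  The signs depend only on $(p,q)$ and on sign conventions.
\end{corollary}

\begin{proof}
  The pairing of type $(p,0;p)$ defined in \cite{HKRS} is natural and
  extends the characteristic map.  The characteristic map sends $x_p$
  to $\frac{1}{p!}\CT(a_0\det(D_ia_j))$, whose value on $\eta$ is $1$.
  So every natural extension has $c=1$, which proves (i).

  On Hochschild cohomology Rangipour's pairing is given by the
  Alexander-Whitney map \cite[Sect.~2]{Rangipour}.  So (ii) follows
  from the calculation in Remark~\ref{Cup}.

  The pairing of \cite[Sect.~5]{KR} is the character of the product of
  the graded cotrace and the graded trace which correspond to the two
  cocycles.  Identify $C^*$ with $k[[y_1,\ldots,y_p]]$, so that the
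  action is
  $a\mapsto a(z_1e^{y_1},\ldots,z_pe^{y_p},z_{p+1},\ldots,z_n)$.  For
  $x_p$ and $\varphi_q$ both functionals factor through commutative
  differential forms.  The first takes $1/p!$ times the coefficient of
  $dy_1\cdots dy_p$ at $y=0$.  The second takes $1/q!$ times the
  constant term of the coefficient of
  $d\log z_{p+1}\cdots d\log z_n$.  The character is therefore
  \[ \pm\frac{1}{p!\,q!}\,
     \CT\big(a_0\det(D_ia_j)_{1\leq i,j\leq n}\big), \]
  and its value on $\eta$ is $\pm n!/(p!\,q!)$.
\end{proof}

In particular the Khalkhali-Rangipour pairing differs from $\smile$
whenever $p,q\geq1$.  Up to sign, the two are intertwined by dividing
all cyclic cocycles of degree $j$ by $j!$.  So the isomorphisms of
functors in \cite[Thm.~6.4]{Kaygun:Uniqueness} cannot all be taken to
be identities on cyclic cocycles.

\begin{corollary}
  On the category of unital $k$-algebras, every natural linear map
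  $HC^q\to HC^q$ is a scalar, and every natural linear map
  $HC^q\to HC^n$ with $n<q$ is zero.
\end{corollary}

\begin{proof}
  Compose the map with the pairing $\smile$ of type $(0,q;q)$ and
  apply Theorem~\ref{Main}.  Then take $H=M=C=k$ acting trivially on
  $A$, where $1\smile\varphi=\varphi$.
\end{proof}

\begin{remark}
  Naturality in $H$ cannot be dropped.  If we fix $H=M=k$, then
  $(x,\varphi)\mapsto\varepsilon(x)\varphi$ is a pairing of type
  $(0,q;q)$ which is natural in $(C,A)$ and is not a multiple of
  $\smile$.  The hypothesis on the characteristic cannot simply be
  dropped either.  Over $\B{F}_\ell$ the trace
  $a\mapsto(x\smile\varphi)(a^\ell)$ defines a second natural pairing
  of type $(0,0;0)$.  Finally, composing $\smile$ with powers of
  Connes' periodicity operator gives natural pairings of type
  $(p,q;p+q+2j)$.  We do not know whether their multiples are the only
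  natural pairings with $n>p+q$.  The inequality $n\leq p+q$ entered
  our proof only in Proposition~\ref{Desuspend}.
\end{remark}

\end{document}
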